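# The Issoglio–Russo Feynman–Kac theorem without Itô calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Issoglio and Russo proved that the mild solution of a semilinear heat equation with distributional drift, evaluated along Brownian motion, solves a BSDE with a distributional driver. We give a short proof of this theorem, together with its Feynman–Kac formula and uniqueness statement. The singular integral is controlled by splitting a time interval at its midpoint. The BSDE and the mild equation then become the same identity between conditional expectations. The proof uses no stochastic integral and no chain rule.

## 1. The theorem

Let $W$ be a standard Brownian motion in $\mathbb R^d$ with augmented filtration $(\mathcal F_t)$, and let $P_t=e^{t\Delta/2}$. Write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$, $X_{s,t}=X_t-X_s$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Let $H^\alpha_m=(1-\frac12\Delta)^{-\alpha/2}L^m(\mathbb R^d)$, taken componentwise for vectors and matrices. We abbreviate $C_TH=C([0,T];H)$ and $C_c=C_c([0,T]\times\mathbb R^d;\mathbb R^d)$. The spatial Jacobian of $v$ is $Dv$, and $*$ denotes transposition.

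**Hypotheses.** Assume
$$
0<\beta<\delta<1-\beta,\qquad d/\delta<p<q<d/\beta,
$$
and define the spaces of $\mathbb R^d$-valued objects
$$
\mathcal E=C_TH^{-\beta}_q,\qquad \mathcal U=C_TH^{1+\delta}_p .
$$
Let $b\in\mathcal E$ and $\Phi\in H^{1+\delta}_p$. Let $f:[0,T]\times\mathbb R^d\times\mathbb R^d\times\mathbb R^{d\times d}\to\mathbb R^d$ be Borel, and Lipschitz in its last two variables uniformly in the first two. Assume that $f(\cdot,\cdot,0,0)$ is bounded and that $\sup_t\|f(t,\cdot,0,0)\|_{L^p}<\infty$.

These hypotheses follow from Assumptions 2.6 and 2.7 of [IR], which also require continuity properties of $f$ and more smoothness of $\Phi$.

**The PDE.** For $v\in\mathcal U$ put $F_v(t,x)=f(t,x,v(t,x),Dv(t,x))$. A *mild solution* of
$$
\partial_tu+\tfrac12\Delta u+Du\,b+F_u=0,\qquad u(T)=\Phi,
$$
is a fixed point in $\mathcal U$ of the map
$$
\Gamma v(t)=P_{T-t}\Phi+\int_t^TP_{r-t}\big(Dv(r)\,b(r)+F_v(r)\big)\,dr. \tag{1}
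$$
The product $Dv\,b$ is defined in Lemma 1.

**The BSDE.** Formally, the equation is
$$
Y_t=\Phi(W_T)+\int_t^TZ_r\,b(r,W_r)\,dr+\int_t^Tf(r,W_r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dW_r. \tag{2}
$$
We recall its meaning from [IR, Definitions 3.1–3.3]. For continuous processes, the covariation $[X,X']$ is the limit as $\varepsilon\to0$, uniformly in $t$ in probability (u.c.p.), of
$$
[X,X']^\varepsilon_t=\frac1\varepsilon\int_0^{t\wedge(T-\varepsilon)}X_{s,s+\varepsilon}\,(X'_{s,s+\varepsilon})^*\,ds .
$$
One may instead extend the paths continuously past $T$ and integrate up to $t$. The difference tends to zero uniformly. A process $X$ is *martingale-orthogonal* if $[X,N]=0$ for every continuous local martingale $N$.

A continuous process $Y$ *solves* (2) if the following hold.

1. $[Y,W]$ exists and has finite variation, and the map
$$A^{W,Y}(l)=\int_0^\cdot d[Y,W]_r\;l(r,W_r),\qquad l\in C_c,$$
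extends continuously to $\mathcal E$, with values in the continuous processes under u.c.p. convergence.
2. $A^{W,Y}(b)$ is martingale-orthogonal.
3. $Y_T=\Phi(W_T)$.
4. With $Z_r=d[Y,W]_r/dr$, the process
$$M_t=Y_t-Y_0+A^{W,Y}_t(b)+\int_0^tf(r,W_r,Y_r,Z_r)\,dr$$
is a square-integrable martingale.

The *occupation time operator* $A^{W,W}$ is the continuous extension of $g\mapsto\int_0^\cdot g(r,W_r)\,dr$. It is constructed in Proposition 4.

**Theorem.** There is a unique mild solution $u$. Moreover:

**(a)** For $v\in\mathcal U$, the process $Y_t=v(t,W_t)$ solves (2) if and only if $v=u$.

**(b)** For $s\in[0,T]$ and $x\in\mathbb R^d$,
$$
u(s,x)=\mathbb E\Big[\Phi(x+W_{T-s})+\int_0^{T-s}F_u(s+r,x+W_r)\,dr+A^{W,W}_{T-s}\big((Du\,b)(s+\cdot,x+\cdot)\big)\Big].
$$

The "if" part of (a) is the main theorem of [IR], Theorem 5.13. The "only if" part is their Proposition 5.15, and (b) is their Corollary 5.14.

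*Conventions.* The Duhamel integrals in [IR] are printed with the sign opposite to the one their PDE requires. Formula (1) has the correct sign, as in [IJ]. We use $Dv$, their $\nabla v^*$, as the last argument of $f$ in both equations. Formula (b) is proved in [IR] for $s=0$. For $s>0$ the Brownian motion must be restarted at time $s$, as above.

### Previous work and what is new

The only earlier proof I know is that of [IR]. It represents $A^{W,W}$ through a chain rule for an auxiliary heat equation. Issoglio and Jing [IJ] had used that representation to define "virtual solutions", and it is used again for forward equations in [IR2]. The recent paper [BPSV] treats rougher drifts by paracontrolled methods. It places the distribution in the forward equation, so its result is a different one.

The contribution here is the proof in Sections 3–5. It differs from [IR] as follows.

| Step | In [IR] | Here |
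|---|---|---|
| Extending the singular integral | Auxiliary PDE, Schauder theory, Itô's formula | Midpoint splitting |
| Martingale-orthogonality | Rough chain rule and the $C^{0,1}$ decomposition of [GR] | Cauchy–Schwarz |
| Computing $[Y,W]$ | The decomposition of [GR] | Gaussian integration by parts |
| Density of $C_c$ | Haar bases | Linear interpolation in time |
| The term $f$ | A consistency theorem, by mollification and localisation | It remains a Lebesgue integral |
| Uniqueness | Another auxiliary PDE and a second contraction estimate | The same identity as existence |

The proof also shows that $A^{W,Y}(b)$ has zero quadratic variation.

Some ideas are borrowed. The splitting in Lemma 3 adapts the dyadic variance argument of Peligrad and Utev [PU, Proposition 2.1]. Bounds of this kind, and a construction of distributional additive functionals, also follow from Lê's stochastic sewing lemma [L], which we do not need. For drivers that are functions, reading a mild equation as a conditional expectation is classical; see for example [BR].

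## 2. Analytic preliminaries

We use the following textbook facts for $1<m<\infty$, where $m'$ is the conjugate exponent. See [BL, Chapter 6] for (F1)–(F3), and [P, Section 2.6] for (F4).

- **(F1)** Test functions are dense in $H^\alpha_m$, whose dual is $H^{-\alpha}_{m'}$. The map $D:H^{\alpha+1}_m\to H^\alpha_m$ is bounded.
- **(F2)** $H^\alpha_m\hookrightarrow H^\gamma_n$ if $m\le n<\infty$ and $\alpha-d/m\ge\gamma-d/n$. Also $H^\alpha_m\hookrightarrow C_0(\mathbb R^d)$ if $\alpha>d/m$.
- **(F3)** Put $|h|_{\alpha,m}=\|h\|_{L^m}+\sup_{y\ne0}|y|^{-\alpha}\|h(\cdot+y)-h\|_{L^m}$. For $0<\gamma<\alpha<1$,
$$C^{-1}\|h\|_{H^\gamma_m}\le|h|_{\alpha,m}\le C\|h\|_{H^\alpha_m}.$$
- **(F4)** $P_t$ is a strongly continuous semigroup on $H^\alpha_m$, and $\|P_th\|_{H^{\alpha+\gamma}_m}\le Ct^{-\gamma/2}\|h\|_{H^\alpha_m}$ for $\gamma\ge0$ and $0<t\le T$.

Since $d/q<\delta<1-\beta$, we can fix $\sigma$ and $\kappa$ with
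$$
\beta<\sigma<\min\{1-\delta,\ \beta+\delta-d/q\},\qquad \kappa=1-\frac{\delta+\sigma}2\in\Big(\frac12,1\Big).
$$
As $\delta>d/p$, (F2) and (F4) give
$$
\|P_th\|_\infty\le C\|P_th\|_{H^\delta_p}\le Ct^{\kappa-1}\|h\|_{H^{-\sigma}_p}. \tag{3}
$$
For $v\in\mathcal U$, (F2) also shows that $v$ and $Dv$ are bounded and uniformly continuous on $[0,T]\times\mathbb R^d$. In particular $F_v$ is bounded.

Put $\mathcal G=C_TH^{-\sigma}_p$. The space $C_c$ is dense in both $\mathcal E$ and $\mathcal G$. Indeed, given an element, approximate its values on a fine time grid by test functions and interpolate linearly in time.

The next two lemmas give meaning to "the mild solution". Their counterparts are quoted in [IR] from [RS] and [IJ]. We prove both in Section 6.

**Lemma 1.** Multiplication on $H^\delta_p\times L^q$ extends uniquely to a bounded bilinear map $H^\delta_p\times H^{-\beta}_q\to H^{-\sigma}_p$. It agrees with the product used in [IR].

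**Lemma 2.** $\Gamma$ maps $\mathcal U$ into itself and has exactly one fixed point.

## 3. The singular integral

**Lemma 3.** Let $X$ be adapted, with $|X_{s,t}|\le L(t-s)$ for some constant $L$. If $\|\mathbb E_sX_{s,t}\|_2\le K(t-s)^\kappa$ for all $0\le s<t\le T$, then
$$
\|X_{s,t}\|_2\le\frac{2K}{4^\kappa-2}\,(t-s)^\kappa .
$$

*Proof.* Let $Q=\sup_{s<t}\|X_{s,t}\|_2/(t-s)^\kappa$. It is finite because $\kappa<1$. Split $[s,t]$ at its midpoint $r$, and put $h=(t-s)/2$. Then
$$
\|X_{s,t}\|_2^2=\|X_{s,r}\|_2^2+\|X_{r,t}\|_2^2+2\,\mathbb E\big[X_{s,r}\cdot\mathbb E_rX_{r,t}\big]\le(2Q^2+2QK)\,h^{2\kappa}.
$$
Taking the supremum gives $4^\kappa Q^2\le2Q^2+2QK$. Since $4^\kappa>2$, the claim follows. ∎

The bound does not involve $L$, so it survives the passage to distributions.

**Proposition 4.** The map $I(g)=\int_0^\cdot g(r,W_r)\,dr$, $g\in C_c$, extends uniquely to a bounded linear map from $\mathcal G$ to the Banach space of continuous adapted processes with norm $\|\sup_t|X_t|\|_2$. For $g\in\mathcal G$ and $s<t$,
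$$
\mathbb E_sI_{s,t}(g)=\int_s^t\big(P_{r-s}g(r)\big)(W_s)\,dr, \tag{4}
$$
$$
\|I_{s,t}(g)\|_2\le C\|g\|_{\mathcal G}\,(t-s)^\kappa. \tag{5}
$$
The process $I(g)$ has zero quadratic variation and is martingale-orthogonal.

*Proof.* First let $g\in C_c$. Then (4) is the Markov property, and (3) gives
$$
|\mathbb E_sI_{s,t}(g)|\le C\|g\|_{\mathcal G}\,(t-s)^\kappa .
$$
Lemma 3 yields (5). Next,
$$
|I_t(g)|=|\mathbb E_tI_T(g)-\mathbb E_tI_{t,T}(g)|\le|\mathbb E_tI_T(g)|+C\|g\|_{\mathcal G}.
$$
Doob's inequality over rational $t$, together with (5), gives $\|\sup_t|I_t(g)|\|_2\le C\|g\|_{\mathcal G}$. So $I$ extends by density. Both (4) and (5) pass to the limit, the right side of (4) by (3).

Now let $g\in\mathcal G$, and let $X$ be a component of $I(g)$. By (5),
$$
\mathbb E[X,X]^\varepsilon_T\le C\|g\|_{\mathcal G}^2\,\varepsilon^{2\kappa-1}\longrightarrow0 ,
$$
so $X$ has zero quadratic variation. Let $N$ be a real continuous local martingale. To prove $[X,N]=0$ we may assume, by stopping, that $N$ is bounded. Then
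$$
\mathbb E[N,N]^\varepsilon_T=\frac1\varepsilon\int_0^{T-\varepsilon}\big(\mathbb EN_{s+\varepsilon}^2-\mathbb EN_s^2\big)\,ds\le\mathbb EN_T^2 .
$$
By Cauchy–Schwarz,
$$
\mathbb E\sup_t\big|[X,N]^\varepsilon_t\big|\le\big(\mathbb E[X,X]^\varepsilon_T\big)^{1/2}\,\|N_T\|_2\longrightarrow0 . \qquad∎
$$

Continuous extensions from $C_c$ are unique. Hence the restriction of $I$ to $C_TH^{-\beta}_p\hookrightarrow\mathcal G$ is the operator $A^{W,W}$ of [IR].

## 4. The covariation

**Lemma 5.** If $v\in\mathcal U$ and $Y_t=v(t,W_t)$, then $[Y,W]_t=\int_0^tDv(s,W_s)\,ds$.

*Proof.* Write $[Y,W]^\varepsilon_t=\int_0^t\xi_s\,ds$, where $\xi_s=\varepsilon^{-1}Y_{s,s+\varepsilon}W_{s,s+\varepsilon}^*$ for $s\le T-\varepsilon$, and $\xi_s=0$ otherwise. Gaussian integration by parts, $\mathbb E[\varphi(W_\varepsilon)W_\varepsilon^*]=\varepsilon\,\mathbb E\,D\varphi(W_\varepsilon)$, gives
$$
\mathbb E_s\xi_s=\big(P_\varepsilon Dv(s+\varepsilon)\big)(W_s),\qquad s\le T-\varepsilon .
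$$
Since $Dv$ is bounded and uniformly continuous, $\int_0^t\mathbb E_s\xi_s\,ds\to\int_0^tDv(s,W_s)\,ds$ uniformly in $t$.

It remains to show that $\eta_s=\xi_s-\mathbb E_s\xi_s$ contributes nothing. Put $w_\varepsilon=\sup_s\|v(s+\varepsilon)-v(s)\|_\infty$, which tends to $0$. From $|Y_{s,s+\varepsilon}|\le w_\varepsilon+C|W_{s,s+\varepsilon}|$ we get
$$
\|\eta_s\|_2\le\|\xi_s\|_2\le C\big(w_\varepsilon\varepsilon^{-1/2}+1\big).
$$
Now write
$$
\int_0^t\eta_s\,ds=\int_0^\varepsilon\ \sum_{k\ge0:\ \tau+k\varepsilon\le t}\eta_{\tau+k\varepsilon}\ d\tau .
$$
For fixed $\tau$, the $\eta_{\tau+k\varepsilon}$ are martingale differences, and at most $T/\varepsilon$ of them are nonzero. The inequalities of Minkowski and Doob therefore give
$$
\Big\|\sup_t\Big|\int_0^t\eta_s\,ds\Big|\Big\|_2\le2\varepsilon\sqrt{T/\varepsilon}\;\sup_s\|\eta_s\|_2\le C\big(w_\varepsilon+\sqrt\varepsilon\big)\longrightarrow0. \qquad∎
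$$

## 5. Proof of the theorem

Lemma 2 gives the unique mild solution $u$.

**(a)** Let $v\in\mathcal U$ be arbitrary and put $Y_t=v(t,W_t)$. By Lemma 5, $Z_r=Dv(r,W_r)$. For $l\in C_c$ we have $Dv\,l\in C_c$, and so
$$
A^{W,Y}(l)=I(Dv\,l).
$$
By Lemma 1 and Proposition 4, the right side is defined and continuous on all of $\mathcal E$, and its values are martingale-orthogonal. Thus conditions 1 and 2 hold for every $v\in\mathcal U$.

Put
$$
B_t=I_t(Dv\,b)+\int_0^tF_v(r,W_r)\,dr .
$$
The process $M=Y-Y_0+B$ is continuous, adapted and square-integrable. Conditions 3 and 4 together are therefore equivalent to
$$
Y_t=\mathbb E_t\big[\Phi(W_T)+B_{t,T}\big]\quad\text{a.s., for every }t\in[0,T].
$$
Apply (4) to $Dv\,b$, and the Markov property to the bounded functions $\Phi$ and $F_v$. By (1), the right side equals $(\Gamma v)(t,W_t)$. So $Y$ solves (2) if and only if
$$
v(t,W_t)=(\Gamma v)(t,W_t)\quad\text{a.s., for every }t\in[0,T].
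$$
Both $v$ and $\Gamma v$ are jointly continuous, and $W_t$ has a positive density for $t>0$. The last condition therefore says exactly that $v=\Gamma v$, that is, $v=u$.

**(b)** The case $s=T$ is trivial. For $s<T$, apply (4) on $[0,T-s]$ to $(Du\,b)(s+\cdot,x+\cdot)$. Since $P_t$ commutes with translations, the expectation in (b) equals $(\Gamma u)(s,x)=u(s,x)$. ∎

## 6. Proofs of the two analytic lemmas

Lemma 1 is a weaker form of [RS, Theorem 4.4.3/1], which has $\beta$ in place of $\sigma$. This small loss lets us prove it by Hölder's inequality.

*Proof of Lemma 1.* Define exponents $k,m,n$ by
$$
\frac1k=\frac1p-\frac1q,\qquad \frac1m=\frac1k+\frac\beta d,\qquad \frac1n=\frac1{p'}-\frac\beta d .
$$
Then $\frac1{q'}=\frac1m+\frac1n=\frac1k+\frac1{p'}$. We have $p<m<k<\infty$ because $\beta/d<1/q<1/p$. We have $p'<n<\infty$ because $1/p+\beta/d<(\delta+\beta)/d<1$. By (F2) and the choice of $\sigma$,
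$$
H^\delta_p\hookrightarrow H^\sigma_m\cap L^k,\qquad H^\sigma_{p'}\hookrightarrow L^n .
$$
Let $h\in H^\delta_p$, let $\varphi$ be a test function, and write $h_y=h(\cdot+y)$. Apply Hölder's inequality to $h\varphi$ and to
$$
(h\varphi)_y-h\varphi=(h_y-h)\varphi_y+h(\varphi_y-\varphi).
$$
With (F3), this gives
$$
\|h\varphi\|_{H^\beta_{q'}}\le C|h\varphi|_{\sigma,q'}\le C\big(|h|_{\sigma,m}\|\varphi\|_{L^n}+\|h\|_{L^k}|\varphi|_{\sigma,p'}\big)\le C\|h\|_{H^\delta_p}\|\varphi\|_{H^\sigma_{p'}} .
$$
For $g\in L^q$ we have $\langle hg,\varphi\rangle=\langle g,h\varphi\rangle$, so duality yields
$$
\|hg\|_{H^{-\sigma}_p}\le C\|h\|_{H^\delta_p}\|g\|_{H^{-\beta}_q}.
$$
The product extends uniquely because $L^q$ is dense in $H^{-\beta}_q$.

In [IR] the product is defined as $\lim_j(S^jh)(S^jg)$, where $S^j$ is convolution with a Schwartz approximate identity. Here $S^jg\in L^q$, $S^jg\to g$ in $H^{-\beta}_q$, and $S^jh\to h$ in $H^\delta_p$. So the two products agree. ∎

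*Proof of Lemma 2.* This is the usual contraction argument, as in [IJ]. Put $G_v=Dv\,b+F_v$. By Lemma 1, the hypotheses on $f$, and $L^p\hookrightarrow H^{-\sigma}_p$, the map $G_v:[0,T]\to H^{-\sigma}_p$ is bounded and measurable, and
$$
\|G_v(r)-G_{\tilde v}(r)\|_{H^{-\sigma}_p}\le C\|v(r)-\tilde v(r)\|_{H^{1+\delta}_p}.
$$
By (F4), $P_\tau:H^{-\sigma}_p\to H^{1+\delta}_p$ has norm at most $C\tau^{\kappa-3/2}$, which is integrable at $0$.

The part of the integral in (1) over $r>t+\varepsilon$ is continuous in $t$ with values in $H^{1+\delta}_p$, by dominated convergence. The remaining part is $O(\varepsilon^{\kappa-1/2})$ uniformly in $t$. The term $P_{T-t}\Phi$ is continuous by (F4). Hence $\Gamma v\in\mathcal U$.

In the equivalent norm $\sup_te^{\rho t}\|v(t)\|_{H^{1+\delta}_p}$, the Lipschitz constant of $\Gamma$ is at most
$$
C\int_0^Te^{-\rho\tau}\tau^{\kappa-3/2}\,d\tau .
$$
This is less than $1$ for large $\rho$, and Banach's fixed point theorem applies. ∎
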